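\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{hypV}{Hypothesis (V)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title[A defect relation and the Bombieri-Lang conjecture]{A defect relation for rational points and the Bombieri-Lang conjecture for diagonal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $abc$ inequality for algebraic numbers of bounded degree, a proof of which was announced in 2026, implies an inequality of $abc$ type in every dimension. For $q$ hyperplanes in general position in $\PP^m$ it gives Vojta's conjecture with truncation at level one, with $q-2q^{1-1/m}$ in place of the expected coefficient $q-m-1$. An analogous inequality holds for members of a linear system on any smooth projective variety.

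From the same one-dimensional input we deduce the strong form of the Bombieri-Lang conjecture for every smooth diagonal complete intersection of dimension $m$ and degree $k\geq 2$ in more than $4^m$ variables. We also deduce it for the hypersurfaces $y^q=\ell_1\cdots\ell_q$ in $\PP^{m+1}$, where the $\ell_j$ are linear forms in general position and $q\geq 2^m+m^2$. These include surfaces in $\PP^3$ of every degree at least $8$. Under an explicit open condition on the coefficients, diagonal varieties in sufficiently many variables have only finitely many points over each number field.

The proofs replace a rational point by the algebraic points that it cuts out on an auxiliary curve in the dual projective space.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is rational points at which many forms simultaneously take values with large repeated factors. The basic example is a \emph{diagonal variety} of dimension $m$ and degree $k\geq 2$ in $q$ variables, that is, a smooth complete intersection $Y\subset\PP^{q-1}$ given by
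$$a_{i1}y_1^k+\cdots+a_{iq}y_q^k=0,\qquad 1\leq i\leq q-m-1,$$
with algebraic coefficients. Smoothness means that no maximal minor of $(a_{ij})$ vanishes. After solving the linear system, $Y$ takes the form
\begin{equation}\label{diag}
y_j^k=\ell_j(x_0,\ldots,x_m),\qquad 1\leq j\leq q,
\end{equation}
where any $m+1$ of the linear forms $\ell_j$ are linearly independent.

Following Lang \cite{Lang}, a variety is \emph{Mordellic} if it has finitely many points over each number field of definition. It is \emph{pseudo-Mordellic} if this holds outside a proper closed subset which does not depend on the field. The strong form of the Bombieri-Lang conjecture predicts that varieties of general type are pseudo-Mordellic. A diagonal variety is of general type when $q>(m+1)k/(k-1)$.

\begin{problem}\label{prob1}
Fix $m\geq 2$. Are all diagonal varieties of dimension $m$ in sufficiently many variables pseudo-Mordellic?
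\end{problem}

These varieties are simply connected, so the theorems of Faltings on curves and on subvarieties of abelian varieties \cite{Fal83,Fal94} do not apply to them. Special cases of Problem \ref{prob1} have served as hypotheses in the literature. Vojta \cite{V00} answered B\"uchi's problem assuming the Bombieri-Lang conjecture for certain diagonal surfaces. Garcia-Fritz \cite{GF} extended his method to the surfaces
$$X_{n,k}:\quad y_j^k-3y_{j+1}^k+3y_{j+2}^k=y_{j+3}^k,\qquad 1\leq j\leq n-3.$$
Assuming the conjecture for them, she bounded the length of non-trivial sequences of $k$-th powers with constant second differences, and obtained Mohanty's conjecture on $y$-arithmetic progressions on Mordell curves. Both works find the curves of low genus by means of a symmetric differential. For further geometric results see \cite{GFU,DR}.

Behind Problem \ref{prob1} lies a question on counting functions. For a number field $F$ put $d_F=\log|\mathrm{disc}\,F|/[F:\QQ]$. For an effective divisor $D$ on a projective variety and an $F$-rational point $P\notin D$, put
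$$N^{(1)}_F(D,P)=\frac{1}{[F:\QQ]}\sum_{v}\log \mathrm{N}v,$$
where $v$ runs over the finite places of $F$ at which $P$ reduces into $D$ on a fixed integral model. For hyperplanes $H_1,\ldots,H_q$ in general position in $\PP^m$, Vojta \cite{V98} conjectures that
\begin{equation}\label{vojta}
\sum_{j=1}^qN_F^{(1)}(H_j,P)\geq (q-m-1-\varepsilon)h(P)-O(1)
\end{equation}
for $P\in\PP^m(F)$ outside a proper closed subset. The Subspace Theorem gives this when places are counted with multiplicity. With truncation, much weaker lower bounds are obtained in \cite{Pas22}.

\begin{problem}\label{prob2}
Does \eqref{vojta} hold with a coefficient $q-o(q)$ as $q\to\infty$?
\end{problem}

We answer both problems affirmatively, starting from the following statement about curves, which is the one-dimensional case of Vojta's conjecture in \cite{V98}.

\begin{hypV}
Let $C$ be a smooth projective curve over a number field $K$, let $S$ be a reduced divisor on $C$, and let $h$ be the height attached to an ample divisor. Let $\varepsilon>0$ and $\delta\geq 1$. For all fields $L\supseteq K$ with $[L:\QQ]\leq\delta$ and all $\alpha\in C(L)\setminus S$,
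$$h_{K_C+S}(\alpha)\leq N^{(1)}_L(S,\alpha)+d_L+\varepsilon h(\alpha)+O(1),$$
with an implied constant independent of $L$ and $\alpha$.
\end{hypV}

This is equivalent to the $abc$ conjecture for algebraic numbers of bounded degree, and also to its own special case $S=\emptyset$; see Remark \ref{forms}. Proofs of the $abc$ conjecture were announced in 2026 \cite{AAC,OAI}, and a proof of Vojta's inequality for points of bounded degree on curves has been proposed (see the introduction of \cite{Cur}). We have not checked these works, so we keep (V) explicit in every statement. It is our only hypothesis: granting the announced proof, all the results below are unconditional.

\begin{definition}\label{setup}
Let $X$ be a smooth projective variety of dimension $m\geq 1$ over a number field $K$, and let $A$ be an ample divisor with height $h_A\geq 0$. Divisors $D_1,\ldots,D_q\in|A|$ are in \emph{general position} if $q\geq m+1$ and no $m+1$ of them have a common point. For $F\supseteq K$ and $P\in X(F)\setminus D_j$, the \emph{defect} of $P$ along $D_j$ is
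$$\Theta_j(P)=\max\{0,\ h_A(P)-N^{(1)}_F(D_j,P)\}.$$
\end{definition}

We regard the linear system $|A|$ as a projective space and the $D_j$ as points of it. The central theorem of the paper is a defect relation.

\begin{theorem}\label{main}
Assume {\rm(V)}. Let $D_1,\ldots,D_q\in|A|$ be reduced divisors in general position, contained in an irreducible closed subvariety $T\subseteq|A|$ of dimension $r$ and degree $\tau$. For each $\varepsilon>0$ there is a proper closed subset $Z\subset X$ with the following property. For every $\delta\geq 1$, all $F\supseteq K$ with $[F:\QQ]\leq\delta$ and all $P\in X(F)\setminus Z$,
$$\Big(\sum_{j=1}^q\Theta_j(P)^r\Big)^{1/r}\leq \tau^{1/r}\big((2+\varepsilon)h_A(P)+(1+\varepsilon)d_F\big)+O(1),$$
with an implied constant independent of $F$ and $P$.
\end{theorem}

One may always take $T=|A|$, so that $\tau=1$. For points on $\PP^1$ we get back (V) for the line. For hyperplanes in $\PP^m$ and a fixed field, H\"older's inequality gives
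$$\sum_{j=1}^qN_F^{(1)}(H_j,P)\geq \big(q-(2+\varepsilon)q^{1-1/m}\big)h(P)-O(1)$$
outside $Z$, which answers Problem \ref{prob2}.

The first application concerns ramified covers of an arbitrary variety.

\begin{theorem}\label{covers}
Keep the assumptions of Theorem \ref{main}. Let $\pi:Y\to X$ be a finite surjective morphism over $K$ from a smooth projective variety. Suppose that every component of $\pi^*D_j$ has multiplicity at least $k_j\geq 1$, and that
$$\sum_{j=1}^q\Big(1-\frac{1}{k_j}\Big)^r>2^r\tau.$$
Then $Y$ is pseudo-Mordellic. More precisely, there are a constant $c$ and a proper closed subset of $Y$ outside of which
$h_A(\pi(Q))\leq c\,d_F+O(1)$
for $Q\in Y(F)$, uniformly for $F$ of bounded degree.
\end{theorem}

This gives the following answer to Problem \ref{prob1}, with no condition on the coefficients beyond smoothness.

\begin{theorem}\label{diagonal}
Assume {\rm(V)}. Every diagonal variety of dimension $m$ and degree $k$ in
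$$q>\Big(\frac{2k}{k-1}\Big)^m$$
variables is pseudo-Mordellic; in particular $q>4^m$ suffices for all $k\geq 2$. Moreover, every diagonal surface of degree $k\geq 6$ in $\PP^4$ is pseudo-Mordellic.
\end{theorem}

Thus for surfaces of degree $k=2,3,4,5$ it is enough to have $17,10,8,7$ variables respectively. For $m=1$ the displayed condition says exactly that the genus is at least two. For $m\geq 2$ it is more restrictive than being of general type, and we obtain nothing for Fermat hypersurfaces.

With more variables, a rank condition removes the exceptional set.

\begin{theorem}\label{finite}
Assume {\rm(V)}, and let $m\geq 2$. Suppose that for some integer $e\geq 2$ the forms $\ell_1^{e-1},\ldots,\ell_q^{e-1}$ are linearly independent and
$$(q-m)\Big(1-\frac1k\Big)>2e^{m-1}.$$
Then the diagonal variety \eqref{diag} is Mordellic. Consequently there is $q_0(m)$, with $q_0(2)=35$, such that for $q\geq q_0(m)$ and all $k\geq 2$ the variety \eqref{diag} is Mordellic whenever its coefficients lie in a certain non-empty Zariski open set.
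\end{theorem}

For example, over any number field there are up to scaling only finitely many polynomials $a+bt+ct^8$ whose values at $t=1,\ldots,35$ are all squares.

Theorem \ref{main} also applies to single equations.

\begin{theorem}\label{cyclic}
Assume {\rm(V)}. Let $\ell_1,\ldots,\ell_q$ be linear forms in general position in $x_0,\ldots,x_m$. Let $k>m$ be a divisor of $q$, and suppose that $q>(2k/(k-m))^m$. Then the cyclic cover
$$y^k=\ell_1\cdots\ell_q$$
of $\PP^m$ is pseudo-Mordellic. In particular, for $m\geq 2$ and $q\geq 2^m+m^2$ the hypersurface $y^q=\ell_1\cdots\ell_q$ in $\PP^{m+1}$ is pseudo-Mordellic.
\end{theorem}

For $m=2$ these hypersurfaces are surfaces in $\PP^3$ of any degree $q\geq 8$. Their singularities are of type $A_{q-1}$, so their minimal resolutions are deformations of smooth surfaces of degree $q$. Their cotangent bundles are studied in \cite{RR,ADW}.

Finally, we obtain all the cases of the Bombieri-Lang conjecture assumed in \cite{GF}.

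\begin{theorem}\label{quadratic}
Assume {\rm(V)}. Let $k\geq 2$ and $n>4k/(k-1)$, and let $F$ be a number field.
\begin{itemize}
\item If $k\geq 3$, then $X_{n,k}(F)$ is finite.
\item If $k=2$, then $X_{n,2}(F)$ is finite outside the lines $[s+t:\pm(2s+t):\cdots:\pm(ns+t)]$.
\end{itemize}
Hence there is $M=M(k,F)$ with the following property: if $f\in F[t]$ has degree one or two and $f(1),\ldots,f(M)$ are $k$-th powers in $F$, then $k=2$ and $f$ is a square. For $k\geq 3$, no curve $y^2=x^k+c$ over $F$ has $M$ rational points whose $y$-coordinates form a non-constant arithmetic progression.
\end{theorem}

Let us indicate the sources of the method. Passing between a binary form and its roots goes back at least to Wirsing \cite{Wir}. Pasten \cite{Pas13} applied (V) on $\PP^1$ to the roots of a monic polynomial in order to treat B\"uchi's problem, and this is the closest earlier work. Theorem \ref{quadratic} needs little more than his idea. For recent progress on B\"uchi's problem itself see \cite{Wu} and the work of Ryan discussed there. In these problems the hyperplanes are very special: as points of the dual space, they lie on a rational normal curve. The contribution of this paper is to treat \emph{arbitrary} divisors in general position. We attach an inequality to every curve in the dual space, with a constant that depends on its degree but not on its genus or its singularities. The classical volume bound for Seshadri constants then supplies the curves that we need.

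\section{Outline of the method}\label{outline}

We begin with conventions. Heights are absolute and logarithmic; see \cite{BG}. All fields $F$ contain $K$ and have degree at most a fixed $\delta$ over $\QQ$. Implied constants may depend on the geometric data, on $\varepsilon$ and on $\delta$, but not on $F$ or on the point.

The places above a rational prime $p$ contribute at most $\log p$ to $N^{(1)}_F$. Hence, up to $O(1)$, the function $N^{(1)}_F(D,\cdot)$ is independent of the model, depends only on the support of $D$, and is compatible with pullback by morphisms. We have $N_F^{(1)}(D,P)\leq h_D(P)+O(1)$, and this remains true if each place is counted with its intersection multiplicity. In particular
\begin{equation}\label{theta}
0\leq\Theta_j\leq h_A,\qquad \Theta_j=h_A-N^{(1)}_F(D_j,\cdot)+O(1).
\end{equation}

At a place with ramification index $e_w$ the different has exponent at least $e_w-1$. So for $F\subseteq F'$,
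\begin{equation}\label{mono}
0\leq N_F^{(1)}(D,P)-N_{F'}^{(1)}(D,P)\leq d_{F'}-d_F.
\end{equation}
By the second inequality, it makes no difference in (V) whether one allows all $L$ or only $L=K(\alpha)$. By the first inequality, together with $d_{FK'}\leq d_F+d_{K'}$, an upper bound for defects over a finite extension $K'$ of $K$ implies the same bound over $K$. We will therefore enlarge $K$ freely, so that all auxiliary objects are defined over it.

\begin{remark}\label{forms}\rm
We recall why the usual forms of (V) are equivalent; the arguments are those of Elkies \cite{Elk} and Vojta \cite{V98}.

Suppose first that (V) holds for $\PP^1$ and $\{0,1,\infty\}$, which is the $abc$ conjecture in bounded degree. Choose a Belyi map $\beta:C\to\PP^1$ with $S\subseteq S'=\beta^{-1}\{0,1,\infty\}$. Then $K_C+S'\sim\beta^*(\infty)$, so the inequality for $\beta(\alpha)$ is (V) for $(C,S')$. Subtracting $N^{(1)}_L(S'-S,\alpha)\leq h_{S'-S}(\alpha)+O(1)$ gives (V) for $(C,S)$.

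Suppose instead that (V) holds with $S=\emptyset$ on all curves of genus at least two. If $\deg(K_C+S)\leq 0$ there is nothing to prove. Otherwise, for large $e$ there is a cover $C'\to C$, \'etale outside $S$, with all ramification indices above $S$ equal to $e$. Its canonical class is the pullback of $K_C+(1-1/e)S$. By the ramified Chevalley-Weil theorem, a point above $\alpha$ is defined over a field $L'$ of bounded degree with $d_{L'}\leq d_L+N_L^{(1)}(S,\alpha)+O(1)$. For $e$ large enough this gives (V) for $(C,S)$.
\end{remark}

The proof of Theorem \ref{main} has the following steps.
\begin{itemize}
\item Let $\Gamma\subseteq|A|$ be a curve of degree $b$, with multiplicity $\mu_j$ at $D_j$. Through a general point $P\in X(F)$ pass $b$ members of $\Gamma$. They give algebraic points $\alpha_1,\ldots,\alpha_b$ of bounded degree on the normalization of $\Gamma$.
\item We bound the discriminants and the truncated counting functions of the $\alpha_i$ together, in terms of $P$ (Sections \ref{prelim} and \ref{discs}).
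\item We apply (V) to each $\alpha_i$. The genus cancels, leaving
$$\sum_j\mu_j\Theta_j(P)\leq b\big((2+\varepsilon)h_A(P)+d_F\big)+O(1)$$
(Section \ref{onecurve}).
\item We find curves whose multiplicities are large compared with their degree (Section \ref{curves}).
\end{itemize}
When $X=\PP^2$ and $A$ is a line, $\Gamma$ defines an algebraic web \cite{PP}. The integral curves of the symmetric differentials in \cite{V00,GF} come from the web of tangent lines to a conic. The third step can be seen as an arithmetic substitute for such a differential.

\section{Preliminary study of the incidence variety}\label{prelim}

In this section and the next, $C$ is a smooth projective curve of genus $g$ and $\mathcal{M}$ is a line bundle of degree $b$ on $C$. We fix linearly independent sections $\sigma_0,\ldots,\sigma_N$ of $\mathcal{M}$ without common zeros, where $N\geq 1$. For $x\in\PP^N$ and $\gamma\in C$ put
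$$\sigma_x=x_0\sigma_0+\cdots+x_N\sigma_N,\qquad H_\gamma=\{x\in\PP^N:\sigma_x(\gamma)=0\}.$$
Then $\nu:\gamma\mapsto H_\gamma$ is a non-constant morphism from $C$ to the dual of $\PP^N$.

Fix finitely many distinct hyperplanes $H_j$ in the image of $\nu$. Write the scheme-theoretic fibre of $\nu$ over $H_j$ as $\sum_{\gamma\in S_j}\mu_\gamma\gamma$, and put
$$\mu_j=\sum_{\gamma\in S_j}\mu_\gamma,\qquad S=\bigcup_jS_j.$$
For $\gamma\notin S$ we set $\mu_\gamma=1$. Let $U\subset\PP^N$ be the open set of those $x$ for which $\sigma_x$ has $b$ distinct zeros, none of them in $S$. We denote these zeros by $\alpha_1,\ldots,\alpha_b$.

\begin{lemma}\label{heights}
For every line bundle $\mathcal{L}$ on $C$ and every algebraic point $x\in U$,
$$\sum_{i=1}^bh_{\mathcal{L}}(\alpha_i)=(\deg\mathcal{L})\,h(x)+O(1).$$
\end{lemma}

\begin{proof}
By additivity we may take $\mathcal{L}=\mathcal{O}(\gamma)$ for a point $\gamma$. On the symmetric power $C^{(b)}$ consider the divisor $E=\gamma+C^{(b-1)}$. Its pullback to $C^b$ is $\sum_i\mathrm{pr}_i^*\gamma$. Its pullback under the morphism $\PP^N\to C^{(b)}$, $x\mapsto\mathrm{div}(\sigma_x)$, is defined by the linear form $\sigma_x(\gamma)$, so it equals $H_\gamma$. By functoriality of heights, both sides of the formula are $h_E(\alpha_1+\cdots+\alpha_b)+O(1)$.
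\end{proof}

The incidence variety
$$I=\{(x,\gamma)\in\PP^N\times C:\sigma_x(\gamma)=0\}$$
is a $\PP^{N-1}$-bundle over $C$, so it is smooth and irreducible. Define
$$\mathcal{B}=\mathcal{M}\otimes\Omega^1_C\Big(-\sum_{\gamma\in S}(\mu_\gamma-1)\gamma\Big).$$
Its degree is
\begin{equation}\label{degB}
\deg\mathcal{B}=b+2g-2+\#S-\sum_j\mu_j.
\end{equation}

\begin{lemma}\label{rho}
There is a section $\rho$ of $(\mathcal{O}(1)\boxtimes\mathcal{B})|_I$ with no zeros above $U$ and with the following local description. If $u$ is a local parameter at $\gamma\in C$, if $\sigma_l(\gamma)\neq 0$ and if $f=\sigma_x/\sigma_l$, then near $\gamma$ the section $\rho$ is represented by $u^{1-\mu_\gamma}\,\partial f/\partial u$.
\end{lemma}

\begin{proof}
A change of trivialization replaces $f$ by $\lambda f$ with $\lambda$ a unit. On $I$ we have $f=0$, so there $(\lambda f)'=\lambda f'$. Hence the derivatives along $C$ glue to a section of $(\mathcal{O}(1)\boxtimes(\mathcal{M}\otimes\Omega^1_C))|_I$. It vanishes at $(x,\gamma)$ exactly when $\gamma$ is a multiple zero of $\sigma_x$.

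For $\gamma\in S$, each $\sigma_i/\sigma_l$ is constant modulo $u^{\mu_\gamma}$, by the definition of $\mu_\gamma$. So $\partial f/\partial u$ is divisible by $u^{\mu_\gamma-1}$, identically in $x$. We obtain $\rho$ on dividing by the canonical section of $\mathcal{O}(\sum(\mu_\gamma-1)\gamma)$.
\end{proof}

\section{Discriminants of the auxiliary points}\label{discs}

The next lemma is unconditional. It is important to treat the discriminants and the counting functions together, because near a cusp of $\nu(C)$ the fields $F(\alpha_i)$ can ramify at the very places counted by $N^{(1)}$.

\begin{lemma}\label{disc}
Let $x\in U(F)$ and put $L_i=F(\alpha_i)$. Then
$$\sum_{i=1}^b\Big(d_{L_i}+N^{(1)}_{L_i}(S,\alpha_i)\Big)\leq b\,d_F+\sum_j\mu_jN_F^{(1)}(H_j,x)+(b+\deg\mathcal{B})\,h(x)+O(1).$$
\end{lemma}

\begin{proof}
We may assume that the points of $S$ are $K$-rational. Choose a finite set $\Sigma$ of rational primes, containing all primes up to $b$, such that the following holds over $\mathcal{O}_K[1/\Sigma]$:
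\begin{itemize}
\item $C$ has a smooth projective model $\mathcal{C}$, and the points of $S$ extend to disjoint sections;
\item $\mathcal{M}$ and the $\sigma_i$ extend to $\mathcal{C}$, and on each geometric fibre the $\sigma_i$ are linearly independent and have no common zero.
\end{itemize}
Then $\mathcal{B}$, $I$ and $\rho$ extend by the same formulas. For $\gamma\in S_j$, the form $\sigma_x(\gamma)$ defines the closure of $H_j$. The places above $\Sigma$ contribute $O(1)$ to the truncated counting functions. They also contribute $O(1)$ to the discriminants, since all degrees are bounded.

Fix a finite place $v$ of $F$ not above $\Sigma$. Let $\alpha$ run over the zeros of $\sigma_x$ up to conjugacy over $F$, and let $w$ run over the places of $F(\alpha)$ above $v$, with ramification index $e_w$ and residue degree $f_w$. As $e_w\leq b$, the ramification is tame. Define
$$\Delta_v=\sum_{\alpha,w}f_w(e_w-1),\qquad t_v=\sum_{\substack{\alpha,w\\ \alpha\text{ reduces into }S\text{ at }w}}f_w,\qquad R_v=\sum_{\alpha,w}f_w\ord_w\rho(x,\alpha).$$
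Thus $\Delta_v$ is the order at $v$ of the product of the relative discriminants of the fields $F(\alpha)$. We claim that
\begin{equation}\label{local}
\Delta_v+t_v\leq R_v+\sum_{j:\ x\text{ reduces into }H_j\text{ at }v}\mu_j.
\end{equation}

Let $\mathfrak{O}$ be the valuation ring of the completed maximal unramified extension of $F_v$, with residue field $\kappa$. Extend $\ord_v$ to an algebraic closure of its fraction field. Over $\mathrm{Frac}\,\mathfrak{O}$, a pair $(\alpha,w)$ gives $f_w$ Galois orbits of zeros of $\sigma_x$, each of size $e_w$. So $\Delta_v$ is $b$ minus the number of orbits, $t_v$ is the number of orbits which reduce into $S$, and $R_v=\sum_{i=1}^b\ord_v\rho(x,\alpha_i)$. We compare these quantities separately at each point $z\in\mathcal{C}(\kappa)$.

Suppose that exactly $a\geq 1$ of the $\alpha_i$ reduce to $z$, and that they form $t\geq 1$ orbits. Write the completed local ring of $\mathcal{C}_{\mathfrak{O}}$ at $z$ as $\mathfrak{O}[[u]]$. If $z$ lies on a section $\gamma\in S$, choose $u$ vanishing along $\gamma$ and put $\mu=\mu_\gamma$. Otherwise put $\mu=1$. Scale $x$ so that its coordinates are integral at $v$ and one of them is a unit. Choose $l$ with $\sigma_l(z)\neq 0$ and let $f=\sigma_x/\sigma_l\in\mathfrak{O}[[u]]$.

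The reduction $\bar f$ is non-zero. By Weierstrass preparation it vanishes to order $a$, and $\mathfrak{O}[[u]]/(f)$ is free of rank $a$ over $\mathfrak{O}$. As in Lemma \ref{rho} we have $f'=u^{\mu-1}G$, where $G\in\mathfrak{O}[[u]]$ represents $\rho$. Since $\bar f'$ vanishes to order at least $a-1$, the reduction $\bar G$ vanishes to order at least $a-\mu$. Taking the norm of $G$ from $\mathfrak{O}[[u]]/(f)$ to $\mathfrak{O}$, we see that the contribution of $z$ to $R_v$ is
$$\sum_{\alpha_i\mapsto z}\ord_vG(\alpha_i)=\mathrm{length}\ \mathfrak{O}[[u]]/(f,G)\geq\dim_\kappa\kappa[[u]]/(\bar f,\bar G)\geq a-\mu.$$

If $z$ lies on no section of $S$, then it contributes $a-t\leq a-1$ to $\Delta_v+t_v$, which is at most its contribution to $R_v$. If $z$ lies on $\gamma\in S_j$, then it contributes $(a-t)+t=a$, which exceeds its contribution to $R_v$ by at most $\mu_\gamma$. In this second case $\bar f(0)=0$, so $x$ reduces into $H_j$. Summing over $z$ proves \eqref{local}.

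Now multiply \eqref{local} by $\log\mathrm{N}v/[F:\QQ]$ and sum over $v$. Up to $O(1)$, the terms $\Delta_v$ add up to $\sum_id_{L_i}-b\,d_F$, by the discriminant formula for towers. The terms $t_v$ add up to $\sum_iN^{(1)}_{L_i}(S,\alpha_i)$, and the last terms add up to $\sum_j\mu_jN_F^{(1)}(H_j,x)$. The terms $R_v$ add up to the counting functions, with multiplicity, of the points $(x,\alpha_i)$ relative to $\mathrm{div}(\rho)$. These points do not lie on $\mathrm{div}(\rho)$, so this total is at most
$$\sum_{i=1}^b\big(h(x)+h_{\mathcal{B}}(\alpha_i)\big)+O(1)=(b+\deg\mathcal{B})\,h(x)+O(1),$$
by Lemma \ref{heights}.
\end{proof}

\begin{proposition}\label{linear}
Assume {\rm(V)}. For every $\varepsilon>0$ and all $x\in U(F)$,
$$\sum_j\mu_j\big(h(x)-N_F^{(1)}(H_j,x)\big)\leq b\big((2+\varepsilon)h(x)+d_F\big)+O(1).$$
\end{proposition}

\begin{proof}
We have $\alpha_i\notin S$ and $[L_i:\QQ]\leq b\delta$. Apply (V) to each $\alpha_i$, with the ample height $h_{\mathcal{M}}$, and add the results. By Lemmas \ref{heights} and \ref{disc},
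$$(2g-2+\#S)\,h(x)\leq b\,d_F+\sum_j\mu_jN_F^{(1)}(H_j,x)+(b+\deg\mathcal{B}+\varepsilon b)\,h(x)+O(1).$$
Substituting \eqref{degB}, the terms $2g-2+\#S$ cancel and the result follows.
\end{proof}

\section{The inequality attached to a curve of divisors}\label{onecurve}

We return to reduced divisors $D_1,\ldots,D_q\in|A|$ in general position on $X$. Any $m+1$ of their defining sections give a morphism $X\to\PP^m$. It is finite because $A$ is ample, hence surjective. Therefore any $m+1$ of the points $D_j\in|A|$ are linearly independent. For $P\in X$, let $P^\perp\subset|A|$ be the hyperplane formed by the divisors through $P$.

\begin{proposition}\label{key}
Assume {\rm(V)}. Let $\Gamma\subseteq|A|$ be an irreducible curve of degree $b$ such that $J=\{j:D_j\in\Gamma\}$ is non-empty, and let $\mu_j=\mult_{D_j}\Gamma$. There is a dense open set $U_\Gamma\subseteq X\setminus\bigcup_{j\in J}D_j$ such that for every $\varepsilon>0$ and all $P\in U_\Gamma(F)$,
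\begin{equation}\label{keyineq}
\sum_{j\in J}\mu_j\Theta_j(P)\leq b\big((2+\varepsilon)h_A(P)+d_F\big)+O(1).
\end{equation}
The set $U_\Gamma$ is independent of $\varepsilon$ and $\delta$. It contains every $P\notin\bigcup_{j\in J}D_j$ for which $P^\perp\cap\Gamma$ consists of exactly $b$ points.
\end{proposition}

\begin{proof}
Suppose first that the members of $\Gamma$ have a common point on $X$. Then $\#J\leq m$, so the points $D_j$ with $j\in J$ are linearly independent. Fix $i\in J$. Some hyperplane of $|A|$ contains the $D_j$ with $j\in J\setminus\{i\}$ but not $D_i$. It does not contain $\Gamma$, so $\sum_{j\neq i}\mu_j\leq b$ by B\'ezout's theorem. Also $\mu_i\leq b$. Hence $\sum\mu_j\leq 2b$, and \eqref{keyineq} follows from \eqref{theta} with $U_\Gamma=X\setminus\bigcup_{j\in J}D_j$.

Now suppose that the members of $\Gamma$ have no common point. Let $s_0,\ldots,s_N$ be a basis of the space of sections spanned by $\Gamma$. It defines a morphism $\varphi:X\to\PP^N$ with $\varphi^*\mathcal{O}(1)=\mathcal{O}(A)$. For $j\in J$ we have $D_j=\varphi^*H_j$ for a hyperplane $H_j$. Let $\nu:C\to\Gamma$ be the normalization. In the basis $s_i$, it is given by linearly independent sections $\sigma_0,\ldots,\sigma_N$ of $\mathcal{M}=\nu^*\mathcal{O}(1)$ without common zeros. The fibre of $\nu$ over $D_j$ has degree $\mult_{D_j}\Gamma$. So we are in the situation of Section \ref{prelim}, with the same numbers $b$ and $\mu_j$.

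Put $U_\Gamma=\varphi^{-1}(U)$. Then \eqref{keyineq} is Proposition \ref{linear} for $x=\varphi(P)$. The zeros of $\sigma_{\varphi(P)}$ are the points of $C$ above $P^\perp\cap\Gamma$, which gives the last assertion.

It remains to show that $U_\Gamma$ is non-empty. Let $W\subset X\times C$ be the divisor of $\sum s_i\otimes\sigma_i$. Its fibre over $\gamma\in C$ is the divisor $\nu(\gamma)$ on $X$, so every component of $W$ maps onto $C$. If some component were multiple, then every member of $\Gamma$ would be non-reduced. This is not so, because $D_j\in\Gamma$ for $j\in J$. Thus $W$ is reduced. It is finite over $X$ and we are in characteristic zero, so its general fibre over $X$ is reduced. Hence for general $P$ the section $\sigma_{\varphi(P)}$ has $b$ distinct zeros. They avoid $S$ as soon as $P\notin\bigcup_{j\in J}D_j$.
\end{proof}

\section{Suitable curves in a linear system}\label{curves}

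This section is purely geometric, and the ground field is $\overline{\QQ}$. The first lemma is a weighted form of the usual upper bound for Seshadri constants; compare \cite[Section 5.1]{Laz}.

\begin{lemma}\label{seshadri}
Let $T$ be an irreducible closed subvariety of dimension $r\geq 1$ and degree $\tau$ in a projective space, and let $t_1,\ldots,t_q\in T$ be distinct. If $w_1,\ldots,w_q\geq 0$ are real numbers with $\sum w_j^r>\tau$, then there is an irreducible curve $\Gamma\subseteq T$ with
$$\sum_jw_j\mult_{t_j}\Gamma>\deg\Gamma.$$
\end{lemma}

\begin{proof}
Blow up the projective space at the $t_j$. Let $E_j$ be the exceptional divisors, $H$ the pullback of a hyperplane and $\tilde T$ the strict transform of $T$. The real divisor $\Lambda=H-\sum w_jE_j$ satisfies
$$(\Lambda^r\cdot\tilde T)=\tau-\sum_jw_j^r\mult_{t_j}T<0.$$
By Kleiman's theorem, a nef real divisor on a projective variety has non-negative top self-intersection \cite[Theorem 1.4.9]{Laz}. So $\Lambda$ has negative degree on some irreducible curve in $\tilde T$. This curve does not lie in any $E_j$, because $\Lambda|_{E_j}$ is $w_j$ times the hyperplane class. It is therefore the strict transform of a curve $\Gamma\subseteq T$, and the degree of $\Lambda$ on it is $\deg\Gamma-\sum w_j\mult_{t_j}\Gamma$.
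\end{proof}

We write $\|\theta\|_r=(\sum\theta_j^r)^{1/r}$ for $\theta\in\mathbb{R}_{\geq 0}^q$.

\begin{lemma}\label{compact}
Let $T$ and $t_1,\ldots,t_q$ be as in Lemma \ref{seshadri}, and let $\eta>0$. There is a finite set $\mathcal{G}$ of irreducible curves in $T$, each passing through some $t_j$, such that for all $\theta\in\mathbb{R}_{\geq 0}^q$,
$$\|\theta\|_r\leq(1+\eta)\,\tau^{1/r}\max_{\Gamma\in\mathcal{G}}\frac{\sum_j\theta_j\mult_{t_j}\Gamma}{\deg\Gamma}.$$
\end{lemma}

\begin{proof}
By homogeneity we may restrict to the compact set where $\|\theta\|_r=(1+\eta)\tau^{1/r}$. By Lemma \ref{seshadri} it is covered by the open sets $\{\theta:\sum\theta_j\mult_{t_j}\Gamma>\deg\Gamma\}$. Choose a finite subcover consisting of non-empty sets.
\end{proof}

To remove exceptional sets we need curves which are transversal to a prescribed hyperplane.

\begin{lemma}\label{transversal}
Let $m,e\geq 2$. Let $\mathcal{T}\subset\PP^m$ be a finite set which imposes independent conditions on forms of degree $e-1$, and let $\Pi$ be a hyperplane disjoint from $\mathcal{T}$. Then $\mathcal{T}$ lies in a union of irreducible curves $\Gamma_i$ with $\sum\deg\Gamma_i=e^{m-1}$, such that each $\Pi\cap\Gamma_i$ consists of exactly $\deg\Gamma_i$ points.
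\end{lemma}

\begin{proof}
We first check that the forms of degree $e$ vanishing on $\mathcal{T}$ have no other common zero. Fix coordinate vectors for the points $t\in\mathcal{T}$. Choose forms $f_t$ of degree $e-1$ with $f_t(t)=1$ which vanish at the other points of $\mathcal{T}$. Given $p\notin\mathcal{T}$, choose a linear form $\lambda$ with $\lambda(p)\neq 0$, and a linear form $\lambda'$ which vanishes at $p$ but at no point of $\mathcal{T}$. Then
$$\lambda^e-\lambda'\sum_{t\in\mathcal{T}}\frac{\lambda(t)^e}{\lambda'(t)}f_t$$
vanishes on $\mathcal{T}$ and not at $p$.

These forms therefore cut out a linear system without base points on $\Pi\cong\PP^{m-1}$. By Bertini's theorem, $m-1$ general members meet transversally on $\Pi$, in $e^{m-1}$ points. Their common zero scheme in $\PP^m$ contains $\mathcal{T}$. Each of its components has dimension at least one and meets $\Pi$ in a finite set, so it is a curve. Along $\Pi$ the scheme is smooth and transversal to $\Pi$. Its components are the required curves.
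\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eta>0$ with $(1+\eta)(2+\eta)\leq 2+\varepsilon$. Let $\mathcal{G}$ be given by Lemma \ref{compact} for the points $D_j\in T$, and put
$$Z=\bigcup_{j=1}^qD_j\ \cup\ \bigcup_{\Gamma\in\mathcal{G}}(X\setminus U_\Gamma).$$
This is a proper closed subset which does not depend on $\delta$. For $P\in X(F)\setminus Z$, apply Lemma \ref{compact} to $\theta=(\Theta_1(P),\ldots,\Theta_q(P))$, and apply Proposition \ref{key} to each of the finitely many $\Gamma\in\mathcal{G}$. We get
$$\|\theta\|_r\leq(1+\eta)\,\tau^{1/r}\big((2+\eta)h_A(P)+d_F\big)+O(1),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $B_j$ be the support of $\pi^*D_j$, with reduced structure. Since $Y$ is smooth, $B_j$ and $\pi^*D_j-k_jB_j$ are effective Cartier divisors. Let $Q\in Y(F)\setminus B_j$ and $P=\pi(Q)$. Up to $O(1)$ we have
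$$N_F^{(1)}(D_j,P)=N_F^{(1)}(B_j,Q)\leq h_{B_j}(Q)\leq\frac{1}{k_j}h_A(P),$$
and so
\begin{equation}\label{lower}
\Theta_j(P)\geq\Big(1-\frac1{k_j}\Big)h_A(P)-O(1).
\end{equation}
Let $s=\big(\tau^{-1}\sum(1-1/k_j)^r\big)^{1/r}$, so that $s>2$. Apply Theorem \ref{main} with $\varepsilon<s-2$. For $Q\notin\pi^{-1}(Z)$ we obtain
$$(s-2-\varepsilon)h_A(P)\leq(1+\varepsilon)d_F+O(1).$$
Since $\pi$ is finite, Northcott's theorem shows that $Y(F)\setminus\pi^{-1}(Z)$ is finite for each $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}]
The equations \eqref{diag} define a finite surjective morphism $\pi:Y\to\PP^m$, $y\mapsto x$. The hyperplanes $H_j=\{\ell_j=0\}$ are in general position, and $\pi^*H_j=k\,\mathrm{div}(y_j)$. Take for $T$ the whole dual space, so $r=m$ and $\tau=1$. The condition of Theorem \ref{covers} becomes $q(1-1/k)^m>2^m$, which proves the first assertion.

If $m=2$ and $q=5$, the five points $H_j$ of the dual plane lie on a conic $T$. It is irreducible because no three of them are collinear. Now $r=1$ and $\tau=2$, and the condition $5(1-1/k)>4$ holds for $k\geq 6$.
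\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The coefficients of $\ell_j^{e-1}$ are, up to fixed non-zero factors, the values of the monomials of degree $e-1$ at the point $H_j$ of the dual space. So the $H_j$ impose independent conditions on forms of degree $e-1$, and the same holds for any subset of them.

Let $P_0\in\PP^m(\overline{\QQ})$ and $J=\{j:P_0\notin H_j\}$. Then $\#J\geq q-m>2e^{m-1}\geq m+1$. Apply Lemma \ref{transversal} in the dual space, with $\mathcal{T}=\{H_j:j\in J\}$ and $\Pi=P_0^\perp$. Then apply Proposition \ref{key}, for the family $(H_j)_{j\in J}$, to each of the resulting curves $\Gamma_i$ which meets $\mathcal{T}$. All the sets $U_{\Gamma_i}$ contain $P_0$. Adding the inequalities, we find an open neighbourhood of $P_0$ on which
$$\sum_{j\in J}\Theta_j(P)\leq e^{m-1}\big((2+\varepsilon)h(P)+d_F\big)+O(1).$$
If $P\in\pi(Y(F))$, then by \eqref{lower} the left side is at least $(q-m)(1-1/k)h(P)-O(1)$. For fixed $F$ and small $\varepsilon$, this bounds the height of the points of $\pi(Y(F))$ in that neighbourhood. Finitely many such neighbourhoods cover $\PP^m$. Hence $Y(F)$ is finite.

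For the second assertion, take $e=8$ if $m=2$ and $e=5\cdot m!$ otherwise, and put $q_0=4e^{m-1}+m+1$. Then $(q_0-m)(1-1/k)>2e^{m-1}$ for all $k\geq 2$. We also have $q_0\leq\binom{e-1+m}{m}$. Indeed, for $m=2$ this reads $35\leq 36$, and otherwise the binomial coefficient is at least $e^m/m!=5e^{m-1}$.

For $q=q_0$, general position and the independence of the $\ell_j^{e-1}$ are open conditions. They are satisfied by
$$\ell_j=x_0+jx_1+j^ex_2+\cdots+j^{e^{m-1}}x_m,\qquad 1\leq j\leq q_0.$$
To see this, note that the coefficients of $\ell_j^{e-1}$ are fixed non-zero multiples of powers of $j$ whose exponents are distinct, by uniqueness of expansions in base $e$. So all the relevant minors are non-zero multiples of generalized Vandermonde determinants with distinct positive nodes, and these do not vanish.

Finally, for $q>q_0$, forgetting the last $q-q_0$ variables is a finite morphism onto a diagonal variety in $q_0$ variables.
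\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $P=[x]\in\PP^m(F)$ be such that $\ell_1(x)\cdots\ell_q(x)$ is a non-zero $k$-th power in $F$. As $k$ divides $q$, this does not depend on the scaling of $x$. Exclude a fixed finite set of rational primes, so that at all remaining places the $\ell_j$ are integral and their reductions are in general position.

At a remaining place $v$, scale $x$ to be primitive and put $n_j=\ord_v\ell_j(x)\geq 0$. At most $m$ of the $n_j$ are positive, and their sum is divisible by $k$. Therefore
$$\#\{j:n_j>0\}\leq\frac mk\sum_jn_j.$$
Summing over $v$ gives $\sum_jN_F^{(1)}(H_j,P)\leq(m/k)\,q\,h(P)+O(1)$. By H\"older's inequality,
$$\Big(\sum_j\Theta_j(P)^m\Big)^{1/m}\geq q^{1/m-1}\sum_j\Theta_j(P)\geq q^{1/m}\Big(1-\frac mk\Big)h(P)-O(1).$$
By hypothesis $q^{1/m}(1-m/k)>2$. So Theorem \ref{main}, with $r=m$, $\tau=1$ and small $\varepsilon$, bounds $h(P)$ for fixed $F$ outside a proper closed subset independent of $F$. The cover is finite over $\PP^m$, hence it is pseudo-Mordellic.

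If $k=q\geq 2^m+m^2$ and $m\geq 2$, then Bernoulli's inequality gives $q(1-m/q)^m>q-m^2\geq 2^m$, so the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
A point of $X_{n,k}$ satisfies $y_j^k=f(j)$ for a unique polynomial $f$ of degree at most two. So $X_{n,k}$ is the variety \eqref{diag} over the plane $\PP^2$ of such polynomials, with $\ell_j(f)=f(j)$. The lines $\{f(t)=0\}$, $t\in\PP^1$, form a conic $\Gamma$ in the dual plane. The set $U_\Gamma$ contains every $f$ which has non-zero discriminant as a binary quadratic form and satisfies $f(1)\cdots f(n)\neq 0$. For fixed $F$ and points of $X_{n,k}(F)$ above this set, Proposition \ref{key} and \eqref{lower} give
$$n\Big(1-\frac1k\Big)h(f)\leq 2(2+\varepsilon)h(f)+O(1).$$
Since $n(1-1/k)>4$, there are only finitely many such points.

The other points lie on the curves $y_j=0$ or above the discriminant conic. The genera of these curves are computed in \cite[Section 7]{GF}. The curves $y_j=0$ have genus $\frac12k^{n-3}(n(k-1)-3k+1)+1$. The components above the discriminant have genus $\frac12k^{n-2}(n(k-1)-2k)+1$ for odd $k$, and $\frac12(k/2)^{n-2}(nk/2-k-n)+1$ for even $k$. In our range all these numbers are at least two, except the last one when $k=2$. In that case the components are the lines in the statement. Faltings' theorem \cite{Fal83} now gives the two finiteness assertions.

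We pass to a bound on the length as in \cite{V00,GF}. Consider the polynomials $f\in F[t]$ of degree one or two whose values at $1,\ldots,n$ are $k$-th powers, omitting the squares when $k=2$. If a constant multiple of a square takes a non-zero square value, then it is a square. So by the first part these polynomials fall into a finite number $E$ of classes up to scaling. Suppose that one of them takes $k$-th power values at $1,\ldots,M$. Then its translates $f(t+i)$, $0\leq i\leq M-n$, are polynomials of the same kind, and they are pairwise non-proportional. This is impossible for $M=E+n$. The last assertion is the case $f(t)=(u+vt)^2-c$ with $v\neq 0$.
\end{proof}

\end{document}
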